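\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-abs}{Theorem \ref{main}}
\newtheorem*{thm-lit}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{The spectrum of irregular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

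\begin{document}

\begin{abstract}
Let $\HH$ be a hereditary class of graphs. Let $\theta(\HH)$ be the exponent of $K$ in the number of irregular pairs needed to partition the large members of $\HH$ into $K$ equal parts, with $\theta(\HH)=-\infty$ if none are needed. We determine all the values which this exponent takes:

\begin{theorem-abs}
The set of exponents of hereditary classes is $\{-\infty\}\cup[1,2]$. The value $-\infty$ is taken exactly by the stable classes, and the value $2$ exactly by the classes of unbounded VC-dimension. Every real number in $(1,2)$ is the exponent of a class which does not contain two independent long half-graphs.
\end{theorem-abs}

Thus the jump discovered by Malliaris and Shelah, from no irregular pairs to linearly many, is the only jump in the exponent. There is also no further jump when, as in Szemer\'edi's lemma, the number of parts may be chosen to suit the graph. The upper bounds come from a regularity lemma with polynomial bounds which covers stable graphs and graphs of bounded VC-dimension at once. We also extend stable regularity to a hierarchy: a bound on the $(m+1)$-dimensional version of Shelah's rank gives a partition with at most $K^{2-1/m+\eta}$ irregular pairs for any $\eta>0$, and $2-1/m$ is best possible.
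\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of irregular pairs in the regularity lemma. We begin with the lemma itself \cite{Sz}; see \cite{KS} for background.

For disjoint sets of vertices $A,B$, let $d(A,B)$ be the proportion of pairs in $A\times B$ which are edges. The pair is \emph{$\epsilon$-regular} if $|d(A',B')-d(A,B)|<\epsilon$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\epsilon|A|$ and $|B'|\ge\epsilon|B|$. Otherwise it is \emph{irregular}. A partition is \emph{equitable} if the sizes of its parts differ by at most one. Write $\irr(G,K,\epsilon)$ for the least number of irregular pairs of distinct parts in an equitable partition of $G$ into $K$ parts.

\begin{thm-lit}[Szemer\'edi]
For all $\epsilon>0$ and $K_0$ there is $K_1$ such that every sufficiently large graph $G$ satisfies $\irr(G,K,\epsilon)\le\epsilon K^2$ for some $K\in[K_0,K_1]$.
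\end{thm-lit}

How many irregular pairs are really needed was discussed by Szemer\'edi \cite{Sz}, by Koml\'os and Simonovits \cite{KS} and by Gowers \cite{Go}. The two extremes are understood. Conlon and Fox \cite{CF} proved that arbitrary graphs may need $cK^2/\log^*K$ irregular pairs, and that this is tight. Half-graphs need linearly many (see \cite{ADLRY} and \cite[\S1.1]{CF}), while Malliaris and Shelah \cite{MS} proved that \emph{stable} graphs, those without long half-graphs, need none. Their paper leaves for future work the case of \emph{dependent} graphs, those of bounded VC-dimension, where irregular pairs cannot be avoided.

Dependent graphs have regular partitions with polynomially many parts, by work of Alon, Fischer and Newman \cite{AFN}, Lov\'asz and Szegedy \cite{LS}, and Fox, Pach and Suk \cite{FPS}. Terry \cite{Te} studied the possible growth rates of the number of \emph{parts} in hereditary classes. See also \cite{JNOS} for particular classes, and \cite{CJ,CT} for recent quantitative work on stable regularity. Here we ask for the possible growth rates of the number of irregular pairs.

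A \emph{hereditary class} will mean a class of finite graphs which is closed under isomorphism and induced subgraphs and has arbitrarily large members. For such a class put
\begin{align*}
I_\HH(K,\epsilon)&=\limsup_{n\to\infty}\ \max\{\irr(G,K,\epsilon):G\in\HH,\ |G|=n\},\\
\theta(\HH)&=\sup_{\epsilon>0}\ \limsup_{K\to\infty}\frac{\log I_\HH(K,\epsilon)}{\log K},
\end{align*}
where $\log0=-\infty$.

\begin{qst}\label{question}
Which numbers occur as $\theta(\HH)$? Is the exponent determined by the number of independent half-graphs which $\HH$ contains?
\end{qst}

There is a natural guess. A class containing $m$ independent half-graphs of every length (Definition \ref{ladder}) has exponent at least $2-1/m$, and this value is attained. One might therefore expect a theorem of Erd\H{o}s--Stone type, with the discrete list of exponents $-\infty,1,\frac32,\frac53,\dots,2$, whose first case is the stable regularity lemma.

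Our main result, Theorem \ref{main}, shows that this guess is wrong and answers Question \ref{question}. The set of exponents is $\{-\infty\}\cup[1,2]$, and all of $(1,2)$ is realized by classes without even two independent long half-graphs. So half-graphs decide whether irregular pairs are needed, but the number of independent ones does not decide how many. Theorem \ref{free} shows that no gap appears if the number of parts may depend on the graph.

A form of the guess does survive. Stability can be defined by forbidding either long half-graphs or tall binary trees, and each definition has a version in every dimension. Although the version with half-graphs fails to give the exponent $2-1/m$, the version with trees gives it (Theorem \ref{trees}).

The paper is organized as follows. Section \ref{s:pre} collects definitions and standard facts. Section \ref{s:upper} proves two regularity lemmas, Theorems \ref{piecewise} and \ref{trees}. Both adapt the strategy of \cite{MS}, which is to extract good sets and then divide them at random. The new point is to search for the good sets with a random decision tree, and to count its leaves. Section \ref{s:lower} proves the lower bounds which come from half-graphs. Section \ref{s:main} contains the construction and the main theorem. The idea of placing random graphs on a sequence of finer and finer partitions comes from \cite{Go,CF}, and our control of their subgraphs is the usual first-moment calculation for polynomially sparse random graphs, as in \cite{SS}. The difficulty here is that an exact exponent needs an upper bound for \emph{every induced subgraph} which matches the lower bound for the whole graph.

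\section{Preliminaries}\label{s:pre}

\begin{ntn}
Graphs are finite and simple. The vertex set of $G$ is $V$, its size is $n$, and $N(y)$ is the neighborhood of $y$. We write $x\sim y$ for adjacency and $[k]=\{1,\dots,k\}$. Always $\epsilon\in(0,\frac12)$. The \emph{trace} of $x$ on $S\subseteq V$ is $N(x)\cap S$. A set $U$ \emph{shatters} $S$ if every subset of $S$ is the trace of a member of $U$. The \emph{VC-dimension} of $G$ is the largest size of a set shattered by $V$.
\end{ntn}

\begin{defn}[Independent half-graphs]\label{ladder}
An \emph{$m$-fold ladder of length $k$} in $G$ consists of distinct vertices $a_z$ $(z\in[k]^m)$ and $b_{i,t}$ $(i\in[m]$, $t\in[k])$ such that
\[a_z\sim b_{i,t}\iff z_i\le t.\]
Nothing is required of the other pairs. A $1$-fold ladder is a \emph{half-graph}. A class is \emph{stable} if it omits half-graphs of some length.
\end{defn}

Ladders are a finite version, for the edge relation, of Shelah's patterns of independent orders \cite[III.7]{Sh}.

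\begin{defn}[Ranks]
Let $U,S\subseteq V$ and $m\ge1$. Put $\rk_m(U/S)\ge0$ if $U\ne\emptyset$. Put $\rk_m(U/S)\ge t+1$ if the neighborhoods of some $m$ members of $S$ cut $U$ into $2^m$ cells $U'$, each with $\rk_m(U'/S)\ge t$. Write $\rk=\rk_1$ and $\rk_m(G)=\rk_m(V/V)$.
\end{defn}

Thus $\rk$ is Shelah's $2$-rank, or Littlestone dimension, and $\rk_m$ is the op-rank of Guingona and Hill \cite{GH} for the edge relation; see also \cite{ChF}.

A \emph{decision tree over $S$} is a finite binary tree whose internal nodes are labeled by members of $S$. A vertex $x$ travels from the root to a leaf, turning right at a node labeled $s$ exactly when $x\sim s$.

\begin{fact}\label{facts}
\begin{enumerate}
\item A class is stable if and only if $\rk(G)$ is bounded on it \emph{(\cite[II.2]{Sh}, \cite[Lemma 6.7.9]{Ho})}.
\item If $U$ shatters no $(d+1)$-subset of $S$, then the members of $U$ have at most $(|S|+1)^d$ traces on $S$ \emph{(the Sauer--Shelah lemma \cite{Sa,Sh72})}.
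\item If $\rk(U/S)\le R$, then the members of $U$ reach at most $\sum_{i\le R}\binom Di\le(D+1)^R$ leaves of any decision tree over $S$ of depth at most $D$ \emph{(Bhaskar \cite{Bh}; see also \cite{ChF})}.
\end{enumerate}
\end{fact}

\begin{obs}\label{obs}
\begin{enumerate}
\item A pair of density less than $\epsilon^3$ or more than $1-\epsilon^3$ is $\epsilon$-regular.
\item A class of unbounded VC-dimension contains $m$-fold ladders of length $k$ for all $m,k$.
\item An $m$-fold ladder with no other edges has VC-dimension at most $m$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) In the first case all the densities to be compared lie in $[0,\epsilon)$. The second case is symmetric.

(2) Take a shattered set of size $mk+s$ with $2^s>mk$, and use $mk$ of its members as the $b_{i,t}$. There are at least $2^s$ candidates for each $a_z$, so one of them is not among the $b_{i,t}$.

(3) A shattered set has a common neighbor, so lies on one side. It cannot contain two vertices $b_{i,t}$ with the same $i$, as their neighborhoods are nested. On $m+1$ of the $a_z$ there are at most $m^2+2<2^{m+1}$ traces.
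\end{proof}

\section{A partition into almost good pieces}\label{s:upper}

In \cite{MS} a set is good if no vertex divides it substantially. We allow a small proportion of the vertices to do so, and keep track of this proportion separately from $\epsilon$.

\begin{hyp}
Throughout \S\ref{s:upper}, $G$ is a graph on $n$ vertices and $\zeta=\epsilon^3/100$.
\end{hyp}

\begin{defn}
A vertex $y$ \emph{$\xi$-splits} $A$ if $\xi|A|\le|N(y)\cap A|\le(1-\xi)|A|$. A nonempty set is \emph{$(\xi,\delta)$-good} if at most $\delta n$ vertices $\xi$-split it.
\end{defn}

\begin{claim}\label{search}
Let $\sigma\in(0,1)$, let $r$ be a positive integer, and put
\[D=\lceil\zeta^{-1}\ln(1/\sigma)\rceil,\qquad\delta=2D/r.\]
Suppose that $W\ne\emptyset$ has no $(\zeta,\delta)$-good subset of size greater than $\sigma|W|$. Then there are a set $S$ of at most $r$ vertices and a decision tree over $S$ of depth at most $D$ whose leaves partition $W$ so that at least half of $W$ lies in cells of size at most $\sigma|W|$.
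\end{claim}

\begin{proof}
Call a set large if its size exceeds $\sigma|W|$. Choose $s_1,s_2,\ldots\in V$ independently and uniformly. Start with the single cell $W$. At time $t$, divide by $N(s_t)$ every large cell which $s_t$ $\zeta$-splits. A cell produced by $D$ divisions has size at most $(1-\zeta)^D|W|\le\sigma|W|$, so the resulting tree has depth at most $D$.

Fix $x\in W$. While the cell of $x$ is large it is not good, so at each time it is divided with conditional probability greater than $\delta$. The expected time until it stops being large is therefore at most $D/\delta=r/2$. By Markov's inequality, with probability at least $\frac12$ it is not large after time $r$. Hence some choice of $s_1,\dots,s_r$ works for at least half of $W$.
\end{proof}

\begin{claim}\label{equit}
Suppose that at most $T$ disjoint $(\zeta,\delta)$-good sets cover all but at most $\zeta n$ vertices. If $K\ge T/\zeta$ and $n\ge n_0(K,\epsilon)$, then $\irr(G,K,\epsilon)\le2\delta K^2/\zeta$.
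\end{claim}

\begin{proof}
Let $q=\lfloor(1-2\zeta)n/K\rfloor$. Cut each good set at random into blocks of size $q$ and a remainder of size less than $q$. By Hoeffding's inequality for sampling without replacement \cite{Hf}, the densities of a given neighborhood in a given block and in its good set differ by $\zeta$ or more with probability at most $2e^{-2\zeta^2q}$. For large $n$ we may therefore assume that this never happens.

There are at least $(1-\zeta)n/q-T\ge(1+\zeta)K-T\ge K$ blocks. Keep $K$ of them, and distribute the other vertices so as to form an equitable partition. Each block makes up a proportion at least $1-3\zeta$ of its part. So a vertex which does not $\zeta$-split the good set does not $5\zeta$-split the part, and every part is $(5\zeta,\delta)$-good.

Call an ordered pair of parts $(A,B)$ bad if more than $\zeta|B|$ members of $B$ $5\zeta$-split $A$. For each $A$ there are at most $2\delta K/\zeta$ such $B$. Suppose $A\ne B$ and neither $(A,B)$ nor $(B,A)$ is bad. Choose $a,a'\in A$ and $b,b'\in B$ independently and uniformly, let $E$ be the indicator of adjacency, and let $\rho=d(A,B)$. Then
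\begin{align*}
2\rho(1-\rho)&=\Pr[E(a,b)\ne E(a',b')]\\
&\le\Pr[E(a,b)\ne E(a',b)]+\Pr[E(a',b)\ne E(a',b')]\le11\zeta+11\zeta.
\end{align*}
Thus $\min(\rho,1-\rho)\le22\zeta<\epsilon^3$, and the pair is $\epsilon$-regular.
\end{proof}

\begin{defn}
$G$ is \emph{$(r,f,R)$-piecewise stable} if for every $S\subseteq V$ with $|S|\le r$, the set $V$ can be partitioned into at most $f$ pieces $U$ with $\rk(U/S)\le R$.
\end{defn}

This property passes to induced subgraphs. When $f=1$ it bounds the rank, and when $R=0$ it bounds the number of traces.

\begin{theorem}\label{piecewise}
For every $R$ there is $c=c(R)$ with the following property. Let $G$ be $(r,f,R)$-piecewise stable, and let $\Lambda=(\epsilon^{-1}\ln(3f))^c$. If $K\ge\Lambda f$ and $n\ge n_0(K,\epsilon)$, then
\[\irr(G,K,\epsilon)\le\Lambda K^2/r.\]
\end{theorem}

\begin{proof}
Let $L=\epsilon^{-1}\ln(3f)\ge2$ and $\sigma=1/(fL^{c'})$, and define $D,\delta$ as in Claim \ref{search}. Then $D+1\le102(1+c')L^4$. So if $c'$ is large enough in terms of $R$, we have $f(D+1)^R<1/(2\sigma)$.

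A tree as in the conclusion of Claim \ref{search} has at least $1/(2\sigma)$ nonempty cells, whereas Fact \ref{facts}(3) allows at most $f(D+1)^R$. Hence every nonempty $W$ has a $(\zeta,\delta)$-good subset of size greater than $\sigma|W|$. Remove such subsets from $V$ until at most $\zeta n$ vertices remain. This uses at most $1/(\sigma\zeta)$ sets. Claim \ref{equit} now gives $\irr(G,K,\epsilon)\le4DK^2/(\zeta r)$ for all $K\ge fL^{c'}/\zeta^2$, which is enough.
\end{proof}

\begin{concl}\label{upper}
Let $\HH$ be a hereditary class.
\begin{enumerate}
\item If $\HH$ is stable, then $I_\HH(K,\epsilon)=0$ for all $K\ge\epsilon^{-O(1)}$.
\item Let $\alpha\ge1$. If every $G\in\HH$ is $(r,O(r^\alpha),R)$-piecewise stable for all $r$, with $R$ and the implied constant depending only on $\HH$ and $\alpha$, then $\theta(\HH)\le2-1/\alpha$.
\item If $\HH$ has VC-dimension at most $d$, where $d\ge1$, then $\theta(\HH)\le2-1/d$.
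\end{enumerate}
\end{concl}

\begin{proof}
For (1), use Fact \ref{facts}(1) and take $f=1$ and $r>\Lambda K^2$. For (2), fix $\epsilon$, let $K$ be large and take $r=\lfloor(K/(\ln K)^{c+1})^{1/\alpha}\rfloor$. For (3), apply (2) with $R=0$, using Fact \ref{facts}(2).
\end{proof}

\begin{rmk}
Clause (1) is the elimination of irregular pairs from \cite{MS}, and (3) can also be read from the packing arguments in \cite{LS,FPS}. Section \ref{s:main} needs the full strength of (2).
\end{rmk}

\subsection{Higher ranks}
The next theorem is not needed for Theorem \ref{main}. Its exponent depends on $m$ alone, although the VC-dimension of the graphs concerned may grow with $R$.

\begin{theorem}\label{trees}
Let $m,R\ge1$, $\epsilon$, $\eta>0$ and $K_0$ be given. There is $K_1$ such that every sufficiently large graph $G$ with $\rk_{m+1}(G)<R$ satisfies
\[\irr(G,K,\epsilon)\le K^{2-1/m+\eta}\]
for some $K\in[K_0,K_1]$.
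\end{theorem}

\begin{proof}
\emph{Step 0: Fixing the scales.}
Choose $\gamma>0$ with $1/(m+\gamma)>1/m-\eta$, and let $L=\lceil2R/\zeta\rceil$. Choose integers $r_1<\dots<r_L$, with $r_1$ large in terms of the data, so that
\[\tau_j:=\tfrac14r_j^{-m-1-\gamma}\ge r_{j+1}^{-\gamma}\qquad(j<L),\]
and define $\tau_L$ by the same formula. Put $\sigma_j=1/(5(r_j+1)^m)$, and let $\delta_j=O_{\epsilon,m}(\ln r_j/r_j)$ be the number given by Claim \ref{search} for $\sigma_j,r_j$.

\step{Step 1: One attempt at each scale.}
For each $j$ separately, remove from $V$ disjoint $(\zeta,\delta_j)$-good sets of size at least $\sigma_jr_j^{-\gamma}n$ for as long as possible. Let $W_j$ be the remainder. If some $|W_j|\le\zeta n$, then Claim \ref{equit} applies with
\[K=\lceil r_j^\gamma/(\sigma_j\zeta)\rceil=\Theta_{\epsilon,m}(r_j^{m+\gamma}).\]
As $r_1$ is large, $K\ge K_0$ and $2\delta_j/\zeta\le K^{-1/m+\eta}$, so we are done. Assume then that $|W_j|>\zeta n$ for all $j$.

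\step{Step 2: Cutting a subset of a remainder.}
We show that if $W\subseteq W_j$ and $|W|\ge r_j^{-\gamma}n$, then some $m+1$ vertices cut $W$ into $2^{m+1}$ cells of size at least $\tau_jn$ each.

Suppose not. Claim \ref{search} applies to $W$ and gives a tree over a set $S$ with $|S|\le r_j$. For each $(m+1)$-subset of $S$, delete from $W$ the smallest of its $2^{m+1}$ cells. At most $r_j^{m+1}\tau_jn\le|W|/4$ vertices are deleted. What is left shatters no $(m+1)$-subset of $S$, so it reaches at most $(r_j+1)^m$ leaves. But at least $|W|/4$ of its members lie in leaf cells of size at most $\sigma_j|W|$. So it reaches at least $1/(4\sigma_j)>(r_j+1)^m$ leaves, a contradiction.

\step{Step 3: Building a tree.}
We have $\sum_j|W_j|>\zeta Ln$ and $R\le\zeta L/2$, so at least $\zeta n/2$ vertices lie in $R$ or more of the $W_j$. Hence there are $j_1<\dots<j_R$ for which $W=W_{j_1}\cap\dots\cap W_{j_R}$ satisfies
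\[|W|\ge\frac{\zeta n}2\binom LR^{-1}\ge r_1^{-\gamma}n.\]
Apply Step 2 to $W$ with $j=j_1$. Each resulting cell is a subset of $W_{j_2}$ of size at least $r_{j_2}^{-\gamma}n$, so Step 2 applies to it with $j=j_2$. After $R$ rounds we obtain $\rk_{m+1}(G)\ge R$, contrary to the hypothesis.
\end{proof}

\section{On the lower bounds}\label{s:lower}

We next measure how strongly a half-graph constrains a partition with few irregular pairs. The parts may meet both sides of the half-graph, and nothing is assumed about the edges within a side.

\begin{ntn}\label{cores}
Fix an equitable partition of $G$ into $K$ parts, of which $I$ pairs are not $\epsilon$-regular, with $n$ large in terms of $K$ and $\epsilon$. Let $X,Y\subseteq V$ be disjoint. Let $\phi:X\cup Y\to\mathbb R$ satisfy $\phi(X)\cap\phi(Y)=\emptyset$ and
\[x\sim y\iff\phi(x)<\phi(y)\qquad(x\in X,\ y\in Y).\]
For a part $A$, list $A\cap X$ in order of $\phi$ and discard the first $\lceil\epsilon|A|\rceil$ and the last $\lceil\epsilon|A|\rceil$ members. What remains, possibly nothing, is the \emph{core} $A_X$. Let $H_X(A)$ be the convex hull of $\phi(A_X)$. Define $A_Y$ and $H_Y(A)$ in the same way. Members of cores are called \emph{central}. Each of $X,Y$ has at most $3\epsilon n$ members which are not central.
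\end{ntn}

\begin{claim}\label{hulls}
In this situation,
\[\sum_A\bigl|\{y\in Y:y\text{ is central and }\phi(y)\in H_X(A)\}\bigr|\le(3I+1)\frac{2n}K.\]
\end{claim}

\begin{proof}
Write $A\to B$ if $H_X(A)\cap H_Y(B)\ne\emptyset$. Each $y$ counted for $A$ lies in a part $B$ with $A\to B$. So it suffices to show that there are at most $3I+1$ arrows.

Let $t\in H_X(A)$ and $t'\in H_Y(B)$. If $t\le t'$, the first discarded set of $A\cap X$ is complete to the last discarded set of $B\cap Y$. If $t\ge t'$, there are no edges between the last discarded set of $A\cap X$ and the first of $B\cap Y$. An $\epsilon$-regular pair cannot have subpairs of these sizes with densities both $1$ and $0$. So if $A\ne B$ and $A\to B$, the pair is irregular. There are thus at most $2I$ such arrows.

Now suppose $A\to A$ and $B\to B$ with $A\ne B$, witnessed by points $t\le t'$ respectively. We obtain a complete subpair of $(A\cap X,B\cap Y)$ and an empty subpair of $(A\cap Y,B\cap X)$. So again $(A,B)$ is irregular. If there are $s$ loops, then $\binom s2\le I$, whence $s\le I+1$.
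\end{proof}

\begin{claim}\label{grid}
Let $m\ge1$ and $\epsilon\le1/(18m(m+1))$, and let $q$ be large in terms of $m,\epsilon,K_1$. Every graph containing an $m$-fold ladder of length $q^m$ has an induced subgraph $G$ on $(m+1)q^m$ vertices such that
\[3\irr(G,K,\epsilon)+1\ge\frac{K^{2-1/m}}{256\,m(m+1)^2}\qquad\text{for all }K\le K_1.\]
\end{claim}

\begin{proof}
Let $Y_i=\{b_{i,t}:t\in[q^m]\}$. Let $X$ consist of the $a_z$ with $z_i=(x_i-1)q^{m-1}+1$ for all $i$, where $x\in[q]^m$, and identify this vertex with $x$. Let $G$ be induced on $X\cup Y_1\cup\dots\cup Y_m$, and fix a partition with $I$ irregular pairs. For each $i$, Notation \ref{cores} applies to $X,Y_i$ with
\[\phi_i(x)=x_i,\qquad\phi_i(b_{i,t})=\lceil t/q^{m-1}\rceil+\tfrac12.\]

Call $j\in[q]$ \emph{$i$-typical} if at least half of the $q^{m-1}$ members of $Y_i$ with value $j+\frac12$ are central. At most $6\epsilon n/q^{m-1}$ values are not $i$-typical. Let $X'$ be the set of $x\in X$ such that, for every $i$, $x$ is central for $\phi_i$ and $x_i$ is $i$-typical. Then $|X\setminus X'|\le9\epsilon mn\le q^m/2$. So the parts $A$ with $|A\cap X'|\ge q^m/(4K)$ contain at least $q^m/4$ vertices, and there are at least $K/(8(m+1))$ of them.

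For each such $A$, some coordinate $i$ takes at least $q(4K)^{-1/m}\ge2$ values on $A\cap X'$. For all of these values $j$ but the largest, $j+\frac12$ lies in the hull $H_X(A)$ formed with $\phi_i$. That hull therefore contains the values of at least $q^m(4K)^{-1/m}/4$ central members of $Y_i$. Summing Claim \ref{hulls} over $i$ gives
\[\frac K{8(m+1)}\cdot\frac{q^m}{4(4K)^{1/m}}\le m(3I+1)\frac{2(m+1)q^m}K,\]
and the claim follows.
\end{proof}

\begin{concl}\label{lower}
A hereditary class containing $m$-fold ladders of every length has exponent at least $2-1/m$. The number $2-1/m$ in Theorem \ref{trees} cannot be lowered, even for $R=1$.
\end{concl}

\begin{proof}
By Claim \ref{grid}, and for the second sentence also Observation \ref{obs}(3).
\end{proof}

\section{The spectrum}\label{s:main}

We now construct classes with a prescribed exponent. The vertices are binary strings. If two strings first differ at position $i$, their adjacency is decided by a sparse random graph on their prefixes of length $Ci$. Whatever the depth at which a partition separates the strings, one of these random graphs operates just below that depth and creates irregular pairs. On the other hand, over a small set of vertices the deep random graphs together contribute only a bounded rank.

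\begin{hyp}
Throughout \S\ref{s:main}, $\beta\in(0,1)$, and $C\ge2$ is an integer which is at least the constant $C_0(\beta)$ of Claim \ref{random}.
\end{hyp}

\begin{ntn}
For binary strings, $x\res t$ is the prefix of length $t$, and $\Delta(x,y)$ is the first position at which $x$ and $y$ differ, with $\Delta(x,x)=\infty$. For $i\ge1$ put
\[M_i=2^{(C-1)i},\qquad p_i=2^{-\beta Ci},\qquad\mu_i=p_iM_i.\]
A \emph{candidate of level $i$} is a pair $\{u,v\}$ of strings of length $Ci$ with $\Delta(u,v)=i$. We will choose a set $\Gamma$ of candidates, called \emph{links}. For $w$ of length $i-1$, the links of level $i$ extending $w$ form a bipartite graph $\Gamma_w$. Its sides are the $M_i$ extensions of $w0$ and the $M_i$ extensions of $w1$. A set of strings \emph{spans} a link if each end of the link is a prefix of a member of the set. For $j\ge2$ let $\omega_j=\lceil j(j+2)/\beta\rceil$.
\end{ntn}

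\begin{claim}\label{random}
For $C\ge C_0(\beta)$ there is $\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] If $|w|=i-1$, and $P,Q$ lie on opposite sides of $\Gamma_w$ with $|P|\ge M_i/(40i^2)$ and $|Q|\ge M_i/2$, then at least $p_i|P||Q|/2$ links join $P$ to $Q$.
\item[(b)] If $|w|=i-1$, two distinct vertices of $\Gamma_w$ have at most $\mu_i/16$ common neighbors.
\item[(c)] For all integers $j\ge2$, $t\ge1$ and $q\le p_t^{-(1-1/j)}$, any $q$ strings of length $2Ct$ span at most $\omega_jq$ links with levels in $[t,2t)$.
\end{enumerate}
\end{claim}

\begin{proof}
Make each candidate of level $i$ a link with probability $p_i$, independently. For a fixed $w$, Chernoff's bound and a union bound show that (a) fails with probability at most $2\cdot4^{M_i}\exp(-M_i\mu_i/(640i^2))$. A codegree is binomial with mean $p_i\mu_i$, so for large $C$ clause (b) fails with probability at most $2M_i^2(16ep_i)^{\mu_i/16}$. There are $2^{i-1}$ choices of $w$, and $\mu_i=2^{((1-\beta)C-1)i}$. So the sum of these probabilities over all $i$ and $w$ tends to $0$ as $C\to\infty$.

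In (c) we may assume $q\ge2$. Two strings span at most one candidate, so $q$ strings span at most $q^2$. Those in question are links with probability at most $p_t$ each. The probability that $\omega_jq$ of them are links is at most
\[\binom{q^2}{\omega_jq}p_t^{\omega_jq}\le(qp_t)^{\omega_jq}\le p_t^{\omega_jq/j}\le2^{-(j+2)Ctq}.\]
There are at most $2^{2Ctq}$ choices of the strings, and $\sum_{j,q\ge2,\ t\ge1}2^{-jCtq}<\frac14$.
\end{proof}

Fix one such $\Gamma$ for each $\beta$ and $C$.

\begin{defn}
Let $1\le a\le b$ and $\ell\ge2Cb$ be integers. The graph $G(C,a,b,\ell)$ has vertex set $X\cup Y$, where $X=\{0,1\}^\ell$ and $Y$ is a disjoint copy of $X$. Its edges are as follows.
\begin{enumerate}
\item $x\in X$ and $y\in Y$ are adjacent when $x\le y$ lexicographically.
\item $x,x'\in X$ are adjacent when $i=\Delta(x,x')$ lies in $[a,b]$ and $\{x\res Ci,\,x'\res Ci\}$ is a link.
\item There are no edges within $Y$.
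\end{enumerate}
For a string $u$, the \emph{cone} $[u]$ is the set of members of $X$ extending $u$. Its \emph{depth} is the length of $u$. Cones are intervals in the lexicographic order.
\end{defn}

\subsection{The upper bound}

\begin{claim}\label{stablepieces}
Let $j\ge2$, let $g\ge\min\{2+\log_2C,\ 1+\log_2(b/a)\}$, and let $R=\lceil4\omega_jg\rceil$. For every $r\ge1$, the graph $G(C,a,b,\ell)$ is $(r,f,R)$-piecewise stable with
\[f=(2r)^{j/(\beta(j-1))}+(4R+6)r.\]
The first term may be omitted if $2r\le p_a^{-(1-1/j)}$.
\end{claim}

\begin{proof}
Let $t_0$ be the least $t\ge a$ with $2r\le p_t^{-(1-1/j)}$. Call a link \emph{deep} if its level is in $[t_0,b]$. If $t_0>a$, then minimality gives
\begin{equation}\label{shallow}
2^{C(t_0-1)}<(2r)^{j/(\beta(j-1))}.
\end{equation}

\step{Step 1: A set $Q\subseteq X$ of size at most $2r$ spans at most $Rr$ deep links.}
Let $\nu(s)$ be the number of prefixes of length $s$ of members of $Q$. Cover $[t_0,b]$ by the ranges $[t,2t)$ for $t=t_0,2t_0,4t_0,\ldots\le b$, and fix one such $t$.

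Both ends of a link with level in $[t,2t)$ extend the same string $w$ of length $t-1$. Suppose that $Q\cap[w]$ has $q\ge1$ prefixes of length $2Ct$. It spans no such links if $q=1$, and at most $\omega_jq$ otherwise, by Claim \ref{random}(c). In both cases it spans at most $2\omega_j(q-1)$. Summing over $w$, the set $Q$ spans at most
\[2\omega_j\bigl(\nu(2Ct)-\nu(t-1)\bigr)\]
links in this range.

The increment $\nu(s)-\nu(s-1)$ contributes only for $s/(2C)\le t\le s$, so for at most $2+\log_2C$ values of $t$. Also there are at most $1+\log_2(b/a)$ values of $t$ altogether. The total is therefore at most $2\omega_jg|Q|\le Rr$.

\step{Step 2: Setting aside a few links.}
Fix a set $S$ of at most $r$ vertices. A deep link \emph{serves} $x\in X$ if one end is a prefix of $x$ and the other is a prefix of a member of $S\cap X$. Choose $z_1,z_2,\ldots\in X$ for as long as possible so that each is served by more than $R$ links which serve none of the earlier ones. If $z_r$ were chosen, then $(S\cap X)\cup\{z_1,\dots,z_r\}$ would contradict Step 1. So the process stops earlier.

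Call a link \emph{old} if it serves one of the chosen vertices. By Step 1 there are at most $Rr$ old links. Every $x\in X$ is served by at most $R$ links which are not old.

\step{Step 3: Grouping the members of $S$.}
Let $s<s'$ be consecutive in $S\cap X$. Say that they are \emph{tied for $x$} if $C\Delta(x,s)<\Delta(s,s')$. Equivalently, $x$ is outside the cone
\begin{equation}\label{tie}
\bigl[\,s\res(\lceil\Delta(s,s')/C\rceil-1)\,\bigr].
\end{equation}
The ties divide $S\cap X$ into maximal runs, which we call the \emph{$x$-classes}.

Suppose that a link $\{u,v\}$ of level $i$ serves $x$, with $x\in[u]$. Then $S\cap[v]$ is exactly one $x$-class. Indeed, consecutive members $s,s'$ of $S\cap[v]$ have $\Delta(x,s)=i$ and $\Delta(s,s')>Ci$, so they are tied. Conversely, tied vertices $s,s'$ have $\Delta(x,s)=\Delta(x,s')$. If one of them is in $[v]$, this common value is $i$, so $\Delta(s,s')>Ci$ and both are in $[v]$.

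\step{Step 4: The pieces.}
Cut $X$ into intervals at the following places:
\begin{itemize}
\item the thresholds defined by the members of $S\cap Y$;
\item the boundaries of the cones \eqref{tie};
\item the boundaries of $[u]$ and $[v]$, for each old link $\{u,v\}$;
\item if $t_0>a$, the boundaries of all cones of depth $C(t_0-1)$.
\end{itemize}
The first three items make at most $(4R+3)r$ cuts. Divide $Y$ according to traces on $S$, into at most $r+1$ pieces of rank $0$. By \eqref{shallow} there are at most $f$ pieces in all, and at most $(4R+6)r$ if $t_0=a$.

Let $U$ be one of the intervals of $X$. The $x$-classes are the same for all $x\in U$. So is the set $T$ of those neighbors of $x$ in $S$ which lie in $Y$, or arise from an old link, or arise from a link of level less than $t_0$. By Steps 2 and 3, the trace of any $x\in U$ on $S$ is the union of $T$ and at most $R$ classes.

Suppose $\rk(U/S)>R$. Then there are $s_0,\dots,s_R\in S$ such that each $s_k$ has both a neighbor and a non-neighbor in $U\cap N(s_0)\cap\dots\cap N(s_{k-1})$. All the $s_k$ therefore lie in $(S\cap X)\setminus T$. They lie in different classes, since two members of a class which are outside $T$ have the same neighbors in $U$. But some $x\in U$ is adjacent to all $R+1$ of them, a contradiction.
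\end{proof}

\subsection{The lower bound}
A partition may use different depths in different places, and may hide a small set of vertices by spreading it over all the parts. The stopping argument in Step 3 below deals with both possibilities.

\begin{claim}\label{many}
There is an absolute constant $c>0$ for which the following holds, with $\epsilon=10^{-4}2^{-C-2}$. Let $h$ be an integer with $a\le h\le b$ and $a-1\le\beta h$. If $K\le2^{Ch}/200$ and $\ell$ is large in terms of $C$ and $h$, then
\[3\irr(G(C,a,b,\ell),K,\epsilon)+1\ge c\,2^{-(\beta C+3)h}K^2.\]
\end{claim}

\begin{proof}
Fix an equitable partition with $I$ irregular pairs. Put $\kappa=1/100$, so that $\epsilon=\kappa^22^{-C}/4$. Let $F=\max\{C(a-1),h\}$. Since $F\le(\beta C+3)h$, we may assume that
\begin{equation}\label{few}
3I+1\le\kappa^22^{-F}K^2/16.
\end{equation}
Use Notation \ref{cores}, where $\phi$ is the value of a string in base $2$ on $X$, and this value plus $\frac12$ on $Y$. Note that $n=2|X|$.

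\step{Step 1: Most cores lie in a single cone.}
Call a part $A$ \emph{local} if $A_X$ lies in one cone of depth $F$ and $|A_X|\ge\kappa|X|/K$. We show that the cores $A_X$ of local parts cover all but at most $5\kappa|X|$ members of $X$.

Let $L=2^{-F}|X|$. For $x\in X$, consider the central members of $Y$ with the same prefix of length $F$ as $x$. Call $x$ \emph{marginal} if fewer than $\kappa L$ of them have a smaller value of $\phi$ than $x$, or fewer than $\kappa L$ have a larger value. There are at most $2\kappa|X|+6\epsilon n+2^F$ marginal vertices.

Suppose $A_X$ contains a vertex which is not marginal, and meets two cones of depth $F$. Then $H_X(A)$ contains the values of at least $\kappa L$ central members of $Y$. By Claim \ref{hulls} and \eqref{few}, such parts together contain at most
\[\frac{(3I+1)(2n/K)^2}{\kappa L}\le\kappa|X|\]
vertices. The cores smaller than $\kappa|X|/K$ contain at most $\kappa|X|$ vertices, and at most $3\epsilon n$ members of $X$ are not central. The total loss is at most $4\kappa|X|+9\epsilon n+2^F\le5\kappa|X|$.

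\step{Step 2: The level of a part.}
For local $A$, let $\lambda(A)$ be the least $i$ such that no cone of depth $Ci$ contains more than $(1-\kappa)|A_X|$ members of $A_X$. We have $\lambda(A)\ge a$ because $F\ge C(a-1)$. We have $\lambda(A)\le h$ because a cone of depth $Ch$ has at most $\kappa|X|/(2K)$ members.

Call $x\in A_X$ \emph{anchored} if $[x\res C\lambda(A)]$ contains at least $\kappa2^{-C}|A_X|$ members of $A_X$, and in that case put $\lambda(x)=\lambda(A)$. Some cone of depth $C(\lambda(A)-1)$ contains all but at most $\kappa|A_X|$ members of $A_X$, and it is the union of $2^C$ cones of depth $C\lambda(A)$. So at most $2\kappa|A_X|$ members of $A_X$ are not anchored. Hence at least $0.9|X|$ vertices are anchored. We also record that for local $A$,
\begin{equation}\label{size}
\kappa2^{-C}|A_X|\ge\epsilon|A|.
\end{equation}

\step{Step 3: Choosing a node.}
Let $Z_i$ be the set of anchored $x$ with $\lambda(x)=i$, and $Z_{\ge i}$ the set with $\lambda(x)\ge i$. Start with $i=a$ and a string $w$ of length $a-1$ such that $Z_{\ge a}$ has density at least $0.9$ in $[w]$. If $Z_i$ has density at least $1/(20i^2)$ in $[w]$, stop. Otherwise replace $w$ by whichever of $w0,w1$ gives $Z_{\ge i+1}$ the larger density, and increase $i$ by one.

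The density of $Z_{\ge i}$ in $[w]$ always exceeds $0.9-\sum_{t\ge1}1/(20t^2)>0.8$. So we stop at some $i\le h$. Interchanging the names of the two halves of $[w]$ if necessary, $Z_i$ has density at least $1/(20i^2)$ in $[w0]$, and $Z_{\ge i}$ has density at least $0.6$ in $[w1]$.

Let $P$ be the set of vertices $u$ of $\Gamma_w$ extending $w0$ such that $Z_i$ has density at least $1/(40i^2)$ in $[u]$. Let $Q$ be the set of vertices $v$ extending $w1$ such that $Z_{\ge i}$ has density at least $\frac15$ in $[v]$. Then $|P|\ge M_i/(40i^2)$ and $|Q|\ge M_i/2$. By Claim \ref{random}(a), at least $|P|\mu_i/4$ links join $P$ to $Q$.

\step{Step 4: Finding irregular pairs.}
Let $u\in P$ and $x\in Z_i\cap[u]$, and let $A$ be the part containing $x$. Put $A^+=A_X\cap[u]$ and $A^-=A_X\setminus[u]$. Both have size at least $\epsilon|A|$ by \eqref{size}: the first because $x$ is anchored, the second because $\lambda(A)=i$. Both lie in $[w0]$, because $F\ge i$.

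Say that a neighbor $v$ of $u$ in $\Gamma_w$ is \emph{spoiled for $x$} if it is linked to $x'\res Ci$ for more than half of the $x'\in A^-$. By Claim \ref{random}(b) and double counting, at most $\mu_i/8$ neighbors are spoiled for $x$.

Let $v\in Q$ be a neighbor of $u$ which is not spoiled. Let $y\in Z_{\ge i}\cap[v]$, and let $B$ be the part containing $y$. Then $B\ne A$, since $B_X\subseteq[w1]$. As $y$ is anchored and $\lambda(B)\ge i$, the set $B'=B_X\cap[v]$ has size at least $\epsilon|B|$. Now
\[d(A^+,B')=1,\qquad d(A^-,B')\le\tfrac12.\]
Since $\epsilon<\frac14$, the pair $(A,B)$ is irregular.

\step{Step 5: Counting.}
Let $s=2^{-Ci}|X|$ be the size of a cone of depth $Ci$, so that $sM_i=2^{-i}|X|$. The number of pairs $(x,y)$ found in Step 4 is at least
\[\frac s{40i^2}\cdot\frac s5\cdot\Bigl(\frac{|P|\mu_i}4-\frac{|P|\mu_i}8\Bigr)\ge\frac{4^{-i}p_i|X|^2}{64000\,i^4}.\]
One pair of parts accounts for at most $(2n/K)^2=16|X|^2/K^2$ of them. As $i^4=O(2^i)$, we get $I\ge c\,2^{-(\beta C+3)i}K^2$ for an absolute $c>0$. Since $i\le h$, this finishes the proof.
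\end{proof}

\subsection{The main theorem}
It remains to choose the parameters so that the two bounds meet. Letting $C$ grow removes the loss in Claim \ref{many}, and keeping $b/a$ bounded makes Claim \ref{stablepieces} uniform in $C$.

\begin{theorem}\label{main}
The set of exponents of hereditary classes is $\{-\infty\}\cup[1,2]$. More precisely, let $\HH$ be a hereditary class.
\begin{enumerate}
\item If $\HH$ is stable, then $\theta(\HH)=-\infty$.
\item If $\HH$ is unstable and has VC-dimension at most $d$, then $1\le\theta(\HH)\le2-1/d$. For every $d\ge1$ the upper bound is attained by some class.
\item If $\HH$ has unbounded VC-dimension, then $\theta(\HH)=2$.
\item For every real $\theta\in(1,2)$ there is a hereditary class $\HH_\theta$ such that:
\begin{enumerate}
\item for each $\epsilon$, $I_{\HH_\theta}(K,\epsilon)\le K^{\theta+o(1)}$;
\item for each $\eta>0$ there is $\epsilon$ with $I_{\HH_\theta}(K,\epsilon)\ge K^{\theta-\eta}$ for all large $K$;
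\item for some $k$, no member of $\HH_\theta$ contains a $2$-fold ladder of length $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clauses (1)--(3) follow from Conclusions \ref{upper} and \ref{lower} and Observation \ref{obs}. They give the values $-\infty$, $1$ and $2$, and exclude all values outside $\{-\infty\}\cup[1,2]$. We prove (4).

\step{Step 0: The class.}
Let $\beta=2-\theta$ and $g=1+\log_2(1/\beta)$. Put
\begin{equation}\label{kdef}
R=\lceil4\omega_2g\rceil,\qquad k=2\cdot4^{R+1}(4R+6)+1.
\end{equation}
Choose $b_0$ with $2^{\beta^2b_0}\ge4k$. Let $\HH_\theta$ consist of the graphs isomorphic to an induced subgraph of some
\[G(C,\lceil\beta b\rceil,b,\ell),\qquad C\ge C_0(\beta),\quad b\ge b_0,\quad\ell\ge2Cb.\]

\step{Step 1: Clause \textup{(a)}.}
In all these graphs $b/a\le1/\beta$, so Claim \ref{stablepieces} applies to all of them with the same $g$. For each $j\ge2$, Conclusion \ref{upper}(2) then gives $\theta(\HH_\theta)\le2-\beta(1-1/j)$. Let $j\to\infty$.

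\step{Step 2: Clause \textup{(b)}.}
We may assume $\eta<1$. Fix $C\ge C_0(\beta)$ with $3/C<\eta$, and take $\epsilon$ from Claim \ref{many}. Given a large $K$, let $h$ be least with $K\le2^{Ch}/200$. Then $h\ge b_0$ and $2^{Ch}\le200\cdot2^CK$. Apply Claim \ref{many} with $b=h$ and $a=\lceil\beta h\rceil$, and let $\ell\to\infty$. This gives
\[3I_{\HH_\theta}(K,\epsilon)+1\ge c'K^{2-\beta-3/C},\]
where $c'>0$ does not depend on $K$.

\step{Step 3: Clause \textup{(c)}.}
Suppose one of the graphs in Step 0 contains a $2$-fold ladder of length $k$. Let $S$ be the set of its $r=2k$ vertices $b_{i,t}$. We have $p_a^{-1/2}\ge2^{\beta^2b}\ge2r$. So Claim \ref{stablepieces} with $j=2$ partitions the graph into at most $2k(4R+6)$ pieces $U$ with $\rk(U/S)\le R$.

On the vertices $a_z$ in one piece, each coordinate of $z$ takes fewer than $2^{R+1}$ values, since otherwise binary search would show that $\rk(U/S)\ge R+1$. So a piece contains at most $4^{R+1}$ of the $a_z$. Thus $k^2\le2k(4R+6)4^{R+1}$, contradicting \eqref{kdef}.
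\end{proof}

In the definition of $\theta(\HH)$, the graph is chosen after $K$. In Szemer\'edi's lemma, and in Theorem \ref{trees}, $K$ is chosen after the graph. We finish by showing that this freedom opens no gap.

\begin{theorem}\label{free}
Let $1\le\theta_1<\theta_2\le2$. There are a hereditary class $\HH$ omitting $2$-fold ladders of some length, and constants $\epsilon$ and $K_0$, such that:
\begin{enumerate}
\item $\theta(\HH)<\theta_2$;
\item for every $K_1$ there are arbitrarily large $G\in\HH$ with $\irr(G,K,\epsilon)\ge K^{\theta_1}$ for \emph{all} $K\in[K_0,K_1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\beta\in(0,1)$ and $C\ge C_0(\beta)$ with $\theta_1<2-\beta-3/C$ and $2-\beta<\theta_2$. Put $g=2+\log_2C$, define $R$ and $k$ by \eqref{kdef}, and fix $a$ with $p_a^{-1/2}\ge4k$. Let $\HH$ be the hereditary class generated by the graphs $G(C,a,b,\ell)$ for $b\ge a$ and $\ell\ge2Cb$.

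Claim \ref{stablepieces} applies to all of these graphs with the same $g$. So Steps 1 and 3 of the last proof give (1) and the absence of $2$-fold ladders of length $k$. For (2), let $h(K)$ be least with $K\le2^{Ch(K)}/200$. If $K_0$ is large, then $h(K)\ge a/\beta$ for all $K\ge K_0$. Take $b\ge h(K_1)$ and $\ell$ large. Claim \ref{many} now applies to this one graph for every $K\in[K_0,K_1]$, and gives $3\irr(G,K,\epsilon)+1\ge c'K^{2-\beta-3/C}$ with $c'$ independent of $K$ and $K_1$. This implies (2) when $K_0$ is large.
\end{proof}

\begin{cor}
For every $m\ge1$, Theorem \ref{trees} becomes false if the bound on $\rk_{m+1}$ is replaced by a bound on the length of $(m+1)$-fold ladders, or even of $2$-fold ladders.
\end{cor}

\begin{proof}
Apply Theorem \ref{free} with $2-1/m<\theta_1<\theta_2=2$.
\end{proof}

\begin{disc}
We have determined the set of exponents, but we have no formula for the exponent of a given class. In Theorem \ref{main}(4)(b), $\epsilon$ depends on $\eta$; for a class with one fixed $\epsilon$ we obtain only the approximate statement of Theorem \ref{free}. Finally, all our hypotheses concern the edge relation. We do not know which exponents occur for the classes of finite induced subgraphs of graphs whose full first-order theory is dependent.
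\end{disc}

\end{document}
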